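\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Gam}{\mathrm{Gam}}
\newcommand{\wk}{{\wedge}^{k}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
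\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The reconstruction threshold for noisily observed lozenge tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A uniformly random lozenge tiling of a long cylinder of circumference $n$ is observed through independent noise at each site, with signal-to-noise ratio $s$. We determine how large $s$ must be in order to estimate the change of height along the cylinder. For Gaussian noise, binary noise, and every comparable channel, the relative mean square error drops from $1$ to $0$ at
\[
\frac1s=\frac{\log n-\log\log n}{\pi\tan(\pi\rho/2)}+O(1),
\]
where $\rho$ is the density of the associated non-intersecting paths. For gamma noise we find the limiting error throughout the critical window in terms of a Fredholm determinant. At each fixed level of gamma noise we also compute the exponential decay rate of the error and the mutual information per site.

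The proof rests on a Burke property for periodic difference operators indexed by the positive Grassmannian. The accompanying intertwining relation gives the joint stationary law of the hidden paths and their filter, and from it a determinantal formula for the free energy. A comparison of channels transfers the threshold to general noise.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Lozenge tilings of a cylinder}
The height function of a uniformly random lozenge tiling is a basic example of a rough random surface. On large scales it fluctuates like a Gaussian free field \cite{Ken09}. Suppose that we see only a very noisy picture of the tiling. How noisy can the picture be before these fluctuations become invisible?

Questions of this kind have been studied by replica field theory under the names of learning and charge sharpening transitions \cite{BAG22,NJ25,GMV25}. In that description the observation couples the heights of different replicas through a cosine. For lozenge tilings this cosine has scaling dimension two, so the coupling is marginal, and one expects a weak observation to matter only beyond an exponentially large length. We prove this on a cylinder, identify the length up to a constant factor, and compute the crossover at that length. To our knowledge, neither the critical signal strength nor the crossover had been determined rigorously.

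Fix integers $1\le k\le n-1$ and put
\[
\rho:=k/n,\qquad \tau:=\tan(\pi\rho/2),\qquad \varphi_j:=\pi(2j-k-1)/n\quad(1\le j\le k).
\]
For $k$-element subsets $I,I'$ of $\Z_n=\Z/n\Z$, write $I\to I'$ if $I'$ arises from $I$ when each point either stays or moves from $x$ to $x+1$. The number $j(I,I')$ of moves is determined by $I$ and $I'$. In the coordinate $2x-t$, a sequence $I_0\to I_1\to\cdots$ is a family of $k$ non-intersecting $\pm1$ walks on $\Z_{2n}$. Equivalently, it is a lozenge tiling of a cylinder, and the unoccupied sites are the lozenges of one of the three types.

The matrix $N(I',I):=\mathbf 1\{I\to I'\}$ is primitive. Its Perron eigenvalue and its unit left and right eigenvector are
\[
\Lambda=\prod_{j=1}^k2\cos(\varphi_j/2),\qquad \Psi(I)=n^{-k/2}\prod_{\{x,y\}\subset I}\bigl|e^{2\pi\ii x/n}-e^{2\pi\ii y/n}\bigr|.
\]
Far from the ends of a long cylinder, a uniformly random tiling with $k$ paths is therefore the stationary Markov chain $(X_t)_{t\ge0}$ with marginal $\Psi^2$ and transition probabilities $N(I',I)\Psi(I')/(\Lambda\Psi(I))$. The three types of lozenges are equally frequent when $\rho=2/3$ and $n\to\infty$. We want to estimate
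\[
J_T:=\sum_{t=1}^T j(X_{t-1},X_t).
\]
Up to sign and a deterministic shift, $J_T/n$ is the difference between the average heights on rows $T$ and $0$. Without any observation its variance is (see Section \ref{sec:not})
\begin{equation}\label{eq:v}
\Var(J_T)=Tv,\qquad v:=\sum_{j=1}^k\frac1{4\cos^2(\varphi_j/2)}=(1+o(1))\frac{n\tau}{2\pi}.
\end{equation}
Whenever $n\to\infty$, we assume that $k=k(n)$ is such that $\rho$ stays in a compact subset of $(0,1)$.

\subsection{Noisy observations}
A \emph{channel} is a pair $P=(P_0,P_1)$ of probability measures on a common space. Given $X$, we observe independent variables $Y_{t,x}$ for $1\le t\le T$ and $x\in\Z_n$. The law of $Y_{t,x}$ is $P_1$ if $x\in X_t$ and $P_0$ otherwise.

\begin{definition}
The \emph{relative error} of the channel $P$ is
\[
R_n(P):=\lim_{T\to\infty}\frac{\E\bigl[\Var(J_T\mid Y)\bigr]}{\Var(J_T)}\in[0,1].
\]
Should the limit not exist, $R_n(P)$ denotes any limit point, and our statements hold for every choice.
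\end{definition}

We measure the signal-to-noise ratio of $P$ by
\[
\mathsf s_P(\theta):=\int\frac{(dP_1-dP_0)^2}{(1-\theta)\,dP_0+\theta\,dP_1},\qquad s_-(P):=\inf_{0<\theta<1}\mathsf s_P(\theta),\qquad s_+(P):=\sup_{0<\theta<1}\mathsf s_P(\theta).
\]
The following bounds are checked in Section \ref{sec:compare}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \emph{Gaussian noise.} If $P_0=\mathcal N(0,1)$ and $P_1=\mathcal N(\sqrt s,1)$, then $s/(1+s/4)\le\mathsf s_P\le e^s-1$.
\item \emph{Binary noise.} If the occupation variable is flipped with probability $\frac12-\frac14\sqrt s$, then $s\le\mathsf s_P\le s/(1-s/4)$.
\item \emph{Gamma noise.} Let $\gamma_b$ be the gamma law with shape $b$ and scale one. For $a>0$, the channel $\Gam_a$ has $P_0=\gamma_{a+1}$ and $P_1=\gamma_a$. For $a>1$,
\begin{equation}\label{eq:gamsnr}
\frac1{a+1}\le\mathsf s_{\Gam_a}\le\frac1{a-1}.
\end{equation}
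\end{enumerate}
In (a) and (b) we thus have $1/s_\pm=1/s+O(1)$ as $s\to0$.

\subsection{The threshold and the critical window}
Define
\[
a_c(n):=\frac{\log n-\log\log n}{\pi\tau}.
\]
Our main theorem is the following. It is proved in Section \ref{sec:compare}.

\begin{theorem}[Reconstruction threshold]\label{thm:main}
Let $P^{(n)}$ be any sequence of channels, and let $n\to\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $1/s_+(P^{(n)})-a_c(n)\to+\infty$, then $R_n(P^{(n)})\to1$.
\item If $1/s_-(P^{(n)})-a_c(n)\to-\infty$, then $R_n(P^{(n)})\to0$.
\item If both differences stay bounded, then every limit point of $R_n(P^{(n)})$ lies in $(0,1)$.
\end{enumerate}
\end{theorem}

For example, take $\rho=2/3$ and Gaussian or binary noise with $s=c/\log n$. If $c<\pi\sqrt3$, the observations reduce the variance of $J_T$ by a vanishing fraction. If $c>\pi\sqrt3$, they remove all but a vanishing fraction of it. Read the other way, the theorem says that noise of small signal-to-noise ratio $s$ becomes informative at circumference $n\asymp s^{-1}e^{\pi\tau/s}$.

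For gamma noise we can describe the whole window. Let
\[
\alpha_\eta(u):=\frac{e^{-\ii\eta u}}{2\cosh\pi u},\qquad
\beta_\eta(u):=\frac1{2\pi\ii}\Bigl(\frac{e^{\eta/2}}{u+\ii/2}-\frac{e^{-\eta/2}}{u-\ii/2}\Bigr),\qquad e_r(y):=e^{-r\cosh2\pi y}.
\]
On $L^2(\R)$, set $\mathsf Af(y):=\int\alpha_\eta(y-x)f(x)\,dx$ and $\mathsf Bf(x):=\int\beta_\eta(y-x)f(y)\,dy$, and let $e_r$ act by multiplication. For $r>0$ and complex $|\eta|\le1/2$, both $\mathsf Be_r$ and $\mathsf Ae_r$ are Hilbert--Schmidt. Define
\begin{equation}\label{eq:Ups}
\cD(r,\eta):=\det(1+\mathsf Be_r\mathsf Ae_r),\qquad \Upsilon(r):=2\pi^2\,r\,\partial_r\partial_\eta^2\log|\cD(r,\eta)|\Big|_{\eta=0},
\end{equation}
with the derivative taken along real $\eta$. The determinant does not vanish (Lemma \ref{lem:symbol}).

\begin{theorem}[Critical window]\label{thm:window}
Put
\[
r_n(a):=\frac{2n\,e^{-\pi\tau a}}{\pi^2(1+\tau^2)\,a}.
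\]
If $n\to\infty$ and $r_n(a_n)\to r\in(0,\infty)$, then $R_n(\Gam_{a_n})\to\Upsilon(r)$.
\end{theorem}

Theorem \ref{thm:window} is proved in Section \ref{sec:window}. The profile $\Upsilon$ does not depend on $\rho$. The two parametrizations of the window are related by
\begin{equation}\label{eq:rx}
r_n(a_c(n)+x)=(1+o(1))\,\pi^{-1}\sin(\pi\rho)\,e^{-\pi\tau x},\qquad x\in\R\text{ fixed}.
\end{equation}

\begin{remark}
In all of our results the length $T$ tends to infinity before $n$ does, and lozenges of one type are observed. We do not treat bounded planar domains. For an erasure channel $s_+=\infty$, so only part (ii) of Theorem \ref{thm:main} applies to it.
\end{remark}

\subsection{The method and earlier work}

\subsubsection{Inference in planar models}
A lozenge tiling is a perfect matching of the hexagonal lattice, so ours is a planted matching problem. Sharp results for such problems are known in mean-field settings \cite{MMX19,DWXY21}, and \cite{FWY26} studies the local structure of the posterior in a geometric setting. Rigorous work on lattice models includes group synchronization \cite{AMMSS18}, the reconstruction of the Gaussian free field from its fractional parts \cite{GS20}, and planted measures for the critical Ising model \cite{HX26}. The closest work in the physics literature is that of Nahum and Jacobsen \cite{NJ25}, who analyse measured height, flux-line and dimer models by the renormalization group. The tracking of a single path is studied in \cite{KL24,GGLD26}. A critical strength of order $1/\log n$ is familiar from marginally relevant quenched disorder \cite{CSZ17}.

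\subsubsection{Solvable polymers}
Since $d\gamma_a/d\gamma_{a+1}(y)=a/y$, the posterior for gamma noise is a system of $k$ non-intersecting log-gamma polymers \cite{Sep12,COSZ14}. Stationary measures for non-intersecting polymers on the line were found in \cite{BLD23}, and dimers with gamma weights are studied in \cite{DVP25}. Replica Bethe ansatz calculations treat a positive density of paths \cite{Kar87,EK01} and two paths on a cylinder \cite{DLLD26}. In these works the weights are independent. Here the hidden tiling gives them long-range correlations.

\subsubsection{Intertwining and the filter}
The filter is described by a point $V$ of the positive Grassmannian \cite{Pos06}. As in \cite{MOST14}, we encode $V$ by the periodic difference operator $L_V$ of order $k$ that annihilates it. One row $Y$ of observations moves $V$ to $V'=A_YV$, where $A_Y$ is a first-order operator, and there are new weights $Y'$ with
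\[
L_{V'}A_Y=A_{Y'}L_V.
\]
For two first-order operators on a ring, such a refactorization is the periodic Pitman transform. Corwin, Gu and Sorensen \cite{CGS24} proved its Burke property from conservation laws and a Jacobian computation, and used intertwining to find the joint stationary law of several solutions driven by one noise. We use both techniques for the operator $L_V$. The identity above holds for every quasi-periodic boundary condition, so we may apply it to the hidden paths as well. This gives the joint stationary law of $X_t$ and $V_t$.

The free energy is a logarithmic derivative of the normalizing constant of that law. The constant is an integral of Pl\"ucker coordinates, of a kind that appears in mirror symmetry \cite{MR20}, and we evaluate it from a difference equation. The last step is the ``less noisy'' comparison of channels \cite{MP16,PW17}.

\subsubsection*{Outline}
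Section \ref{sec:further} states properties of $\Upsilon$, the results at fixed noise, and the exact formula from which everything follows. Section \ref{sec:burke} proves the Burke property, and Section \ref{sec:filter} proves the exact formula. Section \ref{sec:asym} contains the asymptotic analysis, and Section \ref{sec:compare} treats general channels. Appendix \ref{app} collects two routine mixing estimates.

\subsection{Notation and conventions}\label{sec:not}
\begin{enumerate}
\item In index sets, $[p,q]$ is an interval of integers. We identify $\Z_n$ with $[1,n]$. The digamma function is $\psi$, and $\epsilon:=(-1)^{k-1}$.
\item $\cS_z$ is the space of sequences on $\Z$ with $f(x+n)=zf(x)$, with coordinates $f(1),\dots,f(n)$. The shift is $Sf(x):=f(x-1)$.
\item A vector $Y\in(0,\infty)^n$ is extended periodically, and $A_Yf(x):=\bigl(f(x)+f(x-1)\bigr)/Y_x$.
\item $\wk B$ is the matrix of $k\times k$ minors of $B$. On $\cS_\epsilon$, the matrix $\wk(1+e^\theta S)$ has entries $N(I',I)e^{\theta j(I,I')}$. The vector $\Psi$ is a multiple of the wedge product of the sequences $e^{\ii\varphi_jx}$, so it is an eigenvector with eigenvalue $\prod_j(1+e^{\theta-\ii\varphi_j})$. This gives $\E[e^{\theta J_T}]$, and hence \eqref{eq:v}.
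\item For $I\subset[1,n]$, we set $\Sigma I:=\sum_{x\in I}x$ and $\Psi_\eta(I):=\Psi(I)e^{\eta\Sigma I/n}$.
\item The Hilbert distance between positive vectors $p,q$ is $\log\max_{I,I'}(p_Iq_{I'}/p_{I'}q_I)$. We use Birkhoff's theorem \cite{Bir57}: a nonnegative matrix without zero rows does not increase this distance, and a matrix with entries in $[1/C,C]$ contracts it by a factor less than one that depends only on $C$.
\end{enumerate}

\section{Properties of the profile and exact results for gamma noise}\label{sec:further}

\subsection{The profile}
\begin{proposition}\label{prop:profile}
The function $\Upsilon$ is real analytic and strictly decreasing on $(0,\infty)$, with $\Upsilon(0+)=1$ and $\Upsilon(\infty)=0$.
\end{proposition}
Proposition \ref{prop:profile} is proved in Section \ref{sec:window}.

\subsection{Fixed noise}
\begin{theorem}\label{thm:fixed}
Fix $a>0$, and let $n\to\infty$ with $k/n$ tending to a limit in $(0,1)$. Let $\rho$ and $\tau$ denote the limiting values. For the channel $\Gam_a$ the following hold.
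\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Decay of the error)}
\[
\lim_{n\to\infty}\frac1n\log R_n(\Gam_a)=-\mathfrak m(a),\qquad \mathfrak m(a):=\frac2\pi\int_\tau^\infty\log\coth\Bigl(\frac{\pi au}2\Bigr)\frac{du}{1+u^2}.
\]
\item \textup{(Mutual information)} The mutual information $\mathrm I(X;Y)$ satisfies
\begin{multline*}
\lim_{n\to\infty}\lim_{T\to\infty}\frac{\mathrm I(X;Y)}{nT}=\rho\bigl(\log a-\psi(a)\bigr)-\frac{\rho^2}{2a}\\
-\frac1{2\pi}\iint_{\min(|u|,|u'|)\le\tau}\frac{|u-u'|}{e^{\pi a|u-u'|}-1}\,\frac{du\,du'}{(1+u^2)(1+u'^2)}.
\end{multline*}
\end{enumerate}
\end{theorem}
Theorem \ref{thm:fixed} is proved in Section \ref{sec:fixed}. Note that $n\,\mathfrak m(a)\sim2r_n(a)$ as $a\to\infty$. The window of Theorem \ref{thm:window} is thus the regime where $n$ is comparable to the correlation length $1/\mathfrak m(a)$.

\subsection{The free energy on a cylinder of any circumference}
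Let $Y$ be produced by $\Gam_a$, and define
\[
Z_T(\eta):=\sum_{I_0\to\cdots\to I_T}\Psi(I_0)\Psi(I_T)\prod_{t=1}^T\Bigl(e^{-\eta j(I_{t-1},I_t)/n}\prod_{x\in I_t}Y_{t,x}^{-1}\Bigr).
\]
By Bayes' rule, the summands at $\eta=0$ are proportional to the posterior probabilities. Hence
\begin{equation}\label{eq:postvar}
\Var(J_T\mid Y)=n^2\,\partial_\eta^2\log Z_T(0).
\end{equation}
Put
\[
y_j:=\frac a2\tan\frac{\varphi_j}2,\qquad W(y):=\Gamma\Bigl(\frac{a+1}2+\ii y\Bigr)^n\,\Gamma\Bigl(\frac{a+1}2-\ii y\Bigr)^n,\qquad \mathcal L:=\{-k+1,-k+3,\dots,k-1\}.
\]
For real $y$,
\begin{equation}\label{eq:Wshift}
W(y\mp\ii/2)=|\Gamma(a/2+\ii y)|^{2n}\,(a/2\pm\ii y)^n.
\end{equation}
The argument of $a/2+\ii y_j$ is $\varphi_j/2$. So the numerator in the next integrand vanishes at $y_j$, and we may define
\[
\cI(a,\eta):=\det\biggl[\int_\R\frac{W(y-\ii/2)-\epsilon W(y+\ii/2)}{y-y_j}\,e^{(\pi l-\ii\eta)y}\,dy\biggr]_{1\le j\le k,\ l\in\mathcal L}.
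\]

\begin{theorem}[Free energy]\label{thm:exact}
There is $\eta_0=\eta_0(n)\in(0,\frac12]$ such that, for all $a>0$ and real $|\eta|\le\eta_0$, we have $\cI(a,\eta)\ne0$ and
\[
\cF(a,\eta):=\lim_{T\to\infty}\frac1T\,\E\log Z_T(\eta)=-\frac{\rho\eta}2+\frac{k(k-1)}{2na}-\frac1n\,\partial_a\log|\cI(a,\eta)|.
\]
\end{theorem}
Theorem \ref{thm:exact} is proved in Section \ref{sec:filter}.

\begin{corollary}\label{cor:R}
The limit defining $R_n(\Gam_a)$ exists and is nondecreasing in $a$. It equals
\[
R_n(\Gam_a)=-\frac nv\,\partial_a\partial_\eta^2\log|\cI(a,\eta)|\Big|_{\eta=0}.
\]
\end{corollary}
\begin{proof}
By Lemma \ref{lem:forget}(ii), the functions $T^{-1}\E\log Z_T$ have uniformly bounded third derivatives near $0$. Comparing second derivatives with second differences, we see that their second derivatives at $0$ converge to $\partial_\eta^2\cF(a,0)$. Now use \eqref{eq:v} and \eqref{eq:postvar}. For $a'>a$, adding independent $\gamma_{a'-a}$ variables turns the output of $\Gam_a$ into that of $\Gam_{a'}$. This cannot decrease the mean square error.
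\end{proof}

\subsection{A special case}
Let $n=2$ and $k=1$. Then $Z_T(0)=\prod_t(Y_{t,1}^{-1}+Y_{t,2}^{-1})$, and in each row one weight has law $\gamma_a$ and the other has law $\gamma_{a+1}$. So $\cF(a,0)=\psi(2a+1)-\psi(a)-\psi(a+1)$. On the other hand, Barnes' first lemma gives
\[
\cI(a,0)=2\ii a\int_\R|\Gamma(a/2+\ii y)|^4\,dy=4\pi\ii\,a\,\Gamma(a)^4/\Gamma(2a).
\]
Theorem \ref{thm:exact} therefore gives $\psi(2a)-2\psi(a)-1/(2a)$, which is the same number.

\section{A Burke property on the positive Grassmannian}\label{sec:burke}

\subsection{Subspaces and difference operators}
Fix $\eta\in\R$ and put $z:=\epsilon e^\eta$. Let $V\subset\cS_z$ be a real $k$-dimensional subspace with a basis $F=(f_1,\dots,f_k)$. For $I=\{x_1<\dots<x_k\}\subset\Z$, put $p_I:=\det[f_i(x_j)]$. The vector $p(F)=(p_I)_{I\subset[1,n]}$ is the element $f_1\wedge\dots\wedge f_k$ of $\wk\cS_z$. Let $\cG$ be the set of subspaces that have a basis with $p(F)$ positive. We always use such a basis.

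If $x_k<x_1+n$, replacing $x_1$ by $x_1+n$ and reordering multiplies $p_I$ by $e^\eta$. Hence $p_I>0$ for all such $I$. In particular
\[
M_x:=p_{[x,x+k-1]}>0,\qquad M_{x+n}=e^{k\eta}M_x.
\]
On $\cS_z$, the matrix $\wk(1+S)$ is $N$ with an extra factor $e^{-\eta}$ for a move from $n$ to $1$. So $A_Y$ maps $\cG$ into itself.

By multilinearity, the minor of $(1+S)F$ on $[x+1,x+k]$ is $\widetilde M_{x+1}:=\sum_{j=0}^kp_{[x,x+k]\setminus\{x+j\}}$. Define
\[
\ell_j(x):=\frac{p_{[x,x+k]\setminus\{x+j\}}}{\widetilde M_{x+1}},\qquad L_Vf(x):=\sum_{j=0}^k(-1)^j\ell_j(x)f(x+j),\qquad \Pi(V):=\prod_{x=1}^n\ell_k(x).
\]
The coefficients $\ell_j(x)$ are positive and $n$-periodic, they depend only on $V$, and their sum over $j$ is one. Thus $L_V\chi=\chi$ for $\chi(x):=(-1)^x$. Laplace expansion shows that $L_V$ annihilates $V$. Since $\ell_k(x)=M_x/\widetilde M_{x+1}$ and $M_x(A_YF)=\widetilde M_x/(Y_x\cdots Y_{x+k-1})$, we have
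\begin{equation}\label{eq:growth}
\prod_{x=1}^n\frac{M_x(A_YF)}{M_x(F)}=\frac{e^{-k\eta}}{\Pi(V)\prod_{x=1}^nY_x^k}.
\end{equation}

\begin{lemma}\label{lem:det}
For $w\ne0$, the determinant of $L_V$ on $\cS_w$ is $\pm\Pi(V)(w-z)^k$. The sign depends only on $n$ and $k$.
\end{lemma}
\begin{proof}
Only the last $k$ rows of the matrix depend on $w$, and they are affine in $w$. So the determinant is a polynomial of degree at most $k$. At $w=z$ the kernel contains $V$, so the polynomial is divisible by $(w-z)^k$. Conjugating by $w^{x/n}$ and letting $w\to\infty$ shows that its leading coefficient is $\pm\prod_x\ell_k(x)$.
\end{proof}

\subsection{The transform and its intertwining relation}
For $V\in\cG$ and $Y\in(0,\infty)^n$, define $\Theta(V,Y):=(V',Y')$ by
\begin{equation}\label{eq:Theta}
V':=A_YV,\qquad Y'_x\,\ell_k'(x)=Y_{x+k}\,\ell_k(x),
\end{equation}
where $\ell'_j$ are the coefficients of $L_{V'}$.

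\begin{lemma}[Intertwining]\label{lem:intertwine}
As operators on all sequences, $L_{V'}A_Y=A_{Y'}L_V$. Moreover,
\begin{equation}\label{eq:linear}
Y_y=\sum_{j=0}^k\ell'_j(y-j)\,Y'_{y-j},\qquad y\in\Z,
\end{equation}
and
\begin{equation}\label{eq:conserve}
\sum_{x=1}^nY_x=\sum_{x=1}^nY'_x,\qquad \Pi(V)\prod_{x=1}^nY_x=\Pi(V')\prod_{x=1}^nY'_x.
\end{equation}
\end{lemma}
\begin{proof}
The value $L_{V'}A_Yf(x)$ is a combination of $f(x-1),\dots,f(x+k)$. Choose an operator $Bg(x)=b_xg(x)+\tilde b_xg(x-1)$ so that $f(x-1)$ and $f(x+k)$ cancel in $(L_{V'}A_Y-BL_V)f(x)$. Comparing coefficients of $f(x+k)$ gives $b_x=1/Y'_x$. The difference involves only $f(x),\dots,f(x+k-1)$ and vanishes on $V$. Since $M_x\ne0$, it is zero. Applying this to $\chi$ and using $A_Y\chi=0$ gives $B\chi=0$. So $\tilde b_x=b_x$ and $B=A_{Y'}$.

Write the relation as $\widetilde L(1+S)=(1+S)L_V$, where $\widetilde L:=Y'L_{V'}Y^{-1}$. Let $c_y$ be the right side of \eqref{eq:linear} divided by $Y_y$. For finitely supported $g$,
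\[
\sum_x\chi(x)\widetilde Lg(x)=\sum_y\chi(y)c_yg(y),\qquad \sum_x\chi(x)(1+S)g(x)=0.
\]
Take $g=(1+S)\mathbf 1_{\{y\}}$ in the first identity. By the relation and the second identity, its left side vanishes, so $c_y=c_{y+1}$.

Next apply the relation to $f(x)=x\chi(x)$. We have $(1+S)f=\chi$ and $L_Vf(x)=\chi(x)(x+d(x))$, where $d(x):=\sum_jj\ell_j(x)$ is periodic. Therefore $\chi(x)\widetilde L\chi(x)=1+d(x)-d(x-1)$. Summing over a period gives $\sum_{y=1}^nc_y=n$. So $c_y=1$, which is \eqref{eq:linear}.

Summing \eqref{eq:linear} over a period gives the first identity in \eqref{eq:conserve}. The second follows from \eqref{eq:Theta}.
\end{proof}

\subsection{The invariant measure}
Normalize $F$ so that $[f_i(x)]_{i,x\le k}$ is the identity matrix. Let $\omega$ be Lebesgue measure in the remaining $k(n-k)$ entries, divided by $M_1\cdots M_n$. Equivalently, $\omega$ is the quotient of the measure $\prod_{i,x}df_i(x)/\prod_xM_x$ by changes of basis. From the second description, the Jacobian with respect to $\omega$ of a map $V\mapsto gV$ from $\cG$ to $\cG$, where $g\in GL(\cS_z)$, is
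\begin{equation}\label{eq:jac}
|\det g|^k\prod_{x=1}^n\frac{M_x(F)}{M_x(gF)}.
\end{equation}
For $b>0$ let $\nu_b:=\Pi^b\,\omega$. For $g=S$ the Jacobian \eqref{eq:jac} equals one, so $\nu_b$ is invariant under $S$.

\begin{proposition}[Burke property]\label{prop:burke}
For all $b>0$ and $\eta\in\R$, the measure $\nu_b$ is finite, and $\Theta$ pushes $\nu_b\otimes\gamma_b^{\otimes n}$ forward to itself.
\end{proposition}
\begin{proof}
Suppose first that $\eta\ne0$, and let $q:=|z-(-1)^n|>0$. On $\cS_z$ we have $|\det(1+S)|=e^{-\eta}q$. By \eqref{eq:growth} and \eqref{eq:jac}, for fixed $Y$ the map $V\mapsto V'$ is injective, with Jacobian $q^k\Pi(V)$.

For fixed $V'$, equation \eqref{eq:linear} expresses $Y$ linearly through $Y'$. Its matrix is the transpose of $\chi L_{V'}\chi$ on $\cS_1$, which is conjugate to $L_{V'}$ on $\cS_{(-1)^n}$. By Lemma \ref{lem:det}, its determinant has modulus $q^k\Pi(V')$.

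Hence $\Theta$ is injective, and its Jacobian with respect to $\omega\otimes dY$ is $\Pi(V)/\Pi(V')=\prod_xY'_x/Y_x$. In other words, it has Jacobian one with respect to $\omega\otimes\prod_xdY_x/Y_x$. Relative to this measure, $\nu_b\otimes\gamma_b^{\otimes n}$ has density proportional to $(\Pi(V)\prod_xY_x)^be^{-\sum_xY_x}$, which is conserved by \eqref{eq:conserve}. So the push-forward of $\nu_b\otimes\gamma_b^{\otimes n}$ is its restriction to the image of $\Theta$.

Let $Q$ be the Markov kernel $V\mapsto A_YV$ with $Y\sim\gamma_b^{\otimes n}$. We have shown that $\nu_bQ\le\nu_b$. Choose $t$ so that $N^t$ is positive. A product of $t$ matrices $\wk A_Y$ is then positive, and the ratios of the coordinates of any positive vector after multiplication are bounded by the ratios of its entries. So for large $C$, the compact set $\mathcal C:=\{V\in\cG:\max_{I,I'\subset[1,n]}p_I/p_{I'}\le C\}$ satisfies $Q^t(V,\mathcal C)\ge1/2$ for every $V$. Therefore
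\[
\nu_b(\cG)\le2\,\nu_bQ^t(\mathcal C)\le2\,\nu_b(\mathcal C)<\infty.
\]
A push-forward preserves total mass, so the image of $\Theta$ has full measure. This proves the claim for $\eta\ne0$.

Now identify the spaces $\cG$ for different $\eta$ through the coordinates in $[1,n]$. Changing $\eta$ from $0$ to a small value multiplies each minor in the definitions of $\omega$ and $\Pi$ by $e^{O(\eta)}$, uniformly in $V$. So $\nu_b$ is finite at $\eta=0$ and is continuous there in total variation. The map $\Theta$ is pointwise continuous in $\eta$. The claim for $\eta=0$ follows by testing against bounded continuous functions.
\end{proof}

\section{The stationary filter and proof of Theorem \ref{thm:exact}}\label{sec:filter}

\subsection{The joint stationary law}
Let $|\eta|\le1$. Let the rows $Y_t$ be produced by $\Gam_a$, and set $V_t:=A_{Y_t}V_{t-1}$. Then $(X_t,V_t)$ is a Markov chain.

For an invertible $n\times n$ matrix $B$, put $\adj B:=\det B\cdot\wk(B^{-1})$. By Jacobi's formula,
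\[
(\adj B)(I,I')=(-1)^{\Sigma I+\Sigma I'}\det B_{(I')^c,\,I^c},
\]
and this defines $\adj B$ for every $B$. In this subsection $\adj L_V$ and $\wk A_Y$ are taken on $\cS_\epsilon$, although $V$ lies in $\cS_z$. The entries of $\adj L_V$ are bounded uniformly in $V$.

On $\cS_w$ with $w\ne z$, Lemma \ref{lem:intertwine} gives $A_YL_V^{-1}=L_{V'}^{-1}A_{Y'}$. Take exterior powers, multiply by $(w-z)^k$, and use Lemma \ref{lem:det}. Letting $w\to\epsilon$, we obtain
\begin{equation}\label{eq:adj}
\frac{\wk A_Y\cdot\adj L_V}{\Pi(V)}=\frac{\adj L_{V'}\cdot\wk A_{Y'}}{\Pi(V')}.
\end{equation}
Define
\[
H:=\int\adj L_V\,d\nu_a,\qquad \cZ:=\langle\Psi,H\Psi\rangle,\qquad u_m:=\int\frac{p(F)}{M_1}\prod_{x=1}^m\ell_k(x)\,d\nu_a\quad(m\ge n-k).
\]

\begin{proposition}\label{prop:stat}
The vectors $u_m$ are finite and positive, and $\cZ=C_{n,k}\langle\Psi,u_{n-k}\rangle$ for a nonzero constant $C_{n,k}$. The measure
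\[
\sigma(I,dV):=\cZ^{-1}\,\Psi(I)\,(\adj L_V\,\Psi)(I)\,\nu_a(dV)
\]
is a stationary probability measure for $(X_t,V_t)$, and its first marginal is $\Psi^2$.
\end{proposition}
\begin{proof}
Under $\gamma_{a+1}^{\otimes n}$, the mean of $\wk A_Y$ is $a^{-k}N$. Integrate \eqref{eq:adj} against $\nu_{a+1}\otimes\gamma_{a+1}^{\otimes n}$ and use Proposition \ref{prop:burke}. This gives $NH=HN$. The Perron eigenvalue of $N$ is simple, so $H\Psi=\cZ\Psi$ and $H^{\mathsf T}\Psi=\cZ\Psi$.

Let $I_*:=[n-k+1,n]$. The first $n-k$ rows of the matrix of $L_V$ do not involve the boundary condition, and their common kernel is the restriction of $V$ to $[1,n]$. Their signed maximal minors are therefore proportional to the complementary minors $p_I$. The minor that omits the columns $[1,k]$ is triangular. Hence
\[
(\adj L_V)(I,I_*)=\pm\frac{p_I}{M_1}\prod_{x=1}^{n-k}\ell_k(x),
\]
with a sign that depends only on $n$ and $k$. Since $\ell_k\le1$, the integrand of $u_m$ is bounded. Also $\cZ\,\Psi(I_*)=\pm\langle\Psi,u_{n-k}\rangle\ne0$. Thus $\sigma$ is a finite signed measure with first marginal $\Psi^2$.

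From the state $(I,V)$, the next hidden state $I'$ and the next row $Y$ have joint law
\[
\frac{a^k\,\Psi(I')}{\Lambda\,\Psi(I)}\,(\wk A_Y)(I',I)\,\gamma_{a+1}^{\otimes n}(dY).
\]
For bounded $g$, the integral of $g$ after one step from $\cZ\sigma$ is therefore
\[
\frac{a^k}\Lambda\sum_{I'}\Psi(I')\iint g(I',V')\,\frac{(\wk A_Y\cdot\adj L_V\,\Psi)(I')}{\Pi(V)}\,d\nu_{a+1}\,d\gamma_{a+1}^{\otimes n}.
\]
Substitute \eqref{eq:adj}. By Proposition \ref{prop:burke} we can integrate over $Y'$ with $V'$ fixed, and this replaces $\wk A_{Y'}\Psi$ by $a^{-k}\Lambda\Psi$. The result is $\cZ\int g\,d\sigma$. So $\sigma$ is invariant.

Finally, let $g\ge0$ be bounded and uniformly continuous for the Hilbert distance. By invariance, Lemma \ref{lem:forget}(i) and dominated convergence, $\int g\,d\sigma=\lim_t\E_{(I,V)}[g(X_t,V_t)]$ for any starting point $(I,V)$. This limit is nonnegative, so $\sigma$ is a probability measure.
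\end{proof}

\begin{corollary}\label{cor:F}
The limit $\cF(a,\eta)$ exists, and
\[
\cF(a,\eta)=-\rho\eta-\frac1n\,\partial_a\log|\cZ|-k\Bigl(\psi(a)+\frac{1-\rho}a\Bigr).
\]
\end{corollary}
\begin{proof}
Start the chain from $\sigma$, and evolve a basis by $F_t:=A_{Y_t}F_{t-1}$. Conjugation by $e^{\eta x/n}$ shows that $Z_T(\eta)=\langle\Psi_{-\eta},\wk(A_{Y_T}\cdots A_{Y_1})\Psi_\eta\rangle$, with the operators now acting on $\cS_z$. The same nonnegative matrix maps $p(F_0)$ to $p(F_T)$, and the law of $V_T$ does not depend on $T$. Hence the variables
\[
\log Z_T(\eta)-\frac1n\sum_{x=1}^n\log\frac{M_x(F_T)}{M_x(F_0)},\qquad T\ge1,
\]
are tight. After division by $T$, both terms are uniformly integrable. For the first, use $|\log Z_T|\le CT+\sum_{t,x}|\log Y_{t,x}|$. The second is, by \eqref{eq:growth}, an average of a stationary sequence. That sequence is integrable, because $\Pi\le1$ and $\nu_b$ is finite for all $b>0$. Thus
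\[
\cF(a,\eta)=-\rho\eta-\frac1n\,\E_\sigma\log\Pi-\rho\sum_{x=1}^n\E\log Y_{1,x}.
\]
The second marginal of $\sigma$ is $\cZ^{-1}\langle\Psi,\adj L_V\,\Psi\rangle\,\Pi^a\omega$, and the inner product does not depend on $a$. So $\E_\sigma\log\Pi=\partial_a\log|\cZ|$. Finally, $\sum_x\E\log Y_{1,x}=k\psi(a)+(n-k)\psi(a+1)$.
\end{proof}

\subsection{Evaluation of the normalizing constant}
For $j\in\Z$ put $\Gamma_j(\lambda):=\prod_{i=0}^{n-1}\Gamma\bigl(\lambda+\lfloor(j+i)/n\rfloor\bigr)$. Then
\begin{equation}\label{eq:Gj}
\Gamma_0=\Gamma^n,\qquad\Gamma_{j+1}(\lambda)=\bigl(\lambda+\lfloor j/n\rfloor\bigr)\Gamma_j(\lambda),\qquad\Gamma_{j+n}(\lambda)=\Gamma_j(\lambda+1).
\end{equation}
For $j\ge0$ and periodic $Y\sim\gamma_a^{\otimes n}$, the mean of $Y_1\cdots Y_j$ is $\Gamma_j(a)/\Gamma_0(a)$. For $m\ge n-k$ and $l\in\mathcal L$, define
\[
U_m(a):=\Gamma_m(a)\cdots\Gamma_{m+k-1}(a)\,u_m,\qquad
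g_{l,m}(x;a):=\int\Gamma_{x-1}(\lambda)\,\Gamma_{m+k-x}(a-\lambda)\,e^{-(\eta+\ii\pi l)\lambda}\,d\lambda.
\]
The contour is any vertical line that separates the poles of the two factors, for instance $\re\lambda=a/2-\lfloor(x-1)/n\rfloor$. The integral converges because $|l|<n$. Shifting $\lambda$ by one shows that $g_{l,m}(\cdot\,;a)\in\cS_z$. Let $\mathbf g_m(a):=\bigwedge_{l\in\mathcal L}g_{l,m}(\cdot\,;a)$.

\begin{lemma}\label{lem:rec}
Let $D_m$ be multiplication by the $n$-periodic positive function $a+\lfloor(x-1)/n\rfloor+\lfloor(m+k-x)/n\rfloor$. Both $U_m$ and $\mathbf g_m$ solve the following equations in $\wk\cS_z$:
\[
U_m(a)=\wk\bigl(D_m^{-1}(1+S^{-1})\bigr)\,U_{m+1}(a),\qquad U_{m+n}(a)=U_m(a+1).
\]
\end{lemma}
\begin{proof}
For $\mathbf g_m$, both equations follow from \eqref{eq:Gj}, which gives $g_{l,m+1}(x+1)+g_{l,m+1}(x)=D_m(x)g_{l,m}(x)$. For $U_m$, the second equation holds because $\Pi\,\nu_a=\nu_{a+1}$.

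For the first equation, let $F':=A_YF$. We have $1/M_1(F')=Y_1\cdots Y_k\,\ell_k(0)/M_0(F)$. Together with \eqref{eq:Theta}, this gives
\[
\prod_{x=1}^mY'_x\cdot\frac{p(F')}{M_1(F')}\prod_{x=1}^m\ell'_k(x)=\prod_{x=1}^{m+k}Y_x\cdot\wk A_Y\Bigl(\frac{p(F)}{M_0(F)}\prod_{x=0}^m\ell_k(x)\Bigr).
\]
Integrate against $\Gamma_0(a)\,\nu_a\otimes\gamma_a^{\otimes n}$. By Proposition \ref{prop:burke}, the left side becomes $\Gamma_m(a)u_m$. On the right, the vector in parentheses integrates to $\wk S^{-1}u_{m+1}$, because $\nu_a$ is shift invariant. For $x\in[1,n]$, the variable $Y_x$ occurs $1+\lfloor(m+k-x)/n\rfloor$ times in the product, and removing one occurrence divides the mean by $D_m(x)$. So the right side becomes $\Gamma_{m+k}(a)\,\wk\bigl(D_m^{-1}(1+S^{-1})\bigr)u_{m+1}$.
\end{proof}

\begin{lemma}\label{lem:unique}
There is $\eta_0(n)>0$ such that, for $|\eta|\le\eta_0$, we have $U_{n-k}(a)=\kappa\,\mathbf g_{n-k}(a)$ with $\kappa\ne0$ independent of $a$.
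\end{lemma}
\begin{proof}
We drop the index $n-k$. For $x\in[1,n]$,
\begin{equation}\label{eq:g}
g_l(x;a)=\int\Gamma(\lambda)^n\Gamma(a-\lambda)^n\,\lambda^{x-1}(a-\lambda)^{n-x}\,e^{-(\eta+\ii\pi l)\lambda}\,d\lambda.
\end{equation}
Put $\lambda=a\xi$ and let $a\to\infty$ with $n$ fixed. By Stirling's formula, after extracting $\Gamma(a)^n$, the exponential part of the integrand is $e^{a\vartheta(\xi)}$, where
\[
\vartheta(\xi):=n\bigl(\xi\log\xi+(1-\xi)\log(1-\xi)\bigr)-(\eta+\ii\pi l)\xi.
\]
The critical point $\xi_l$ satisfies $\xi_l/(1-\xi_l)=\zeta_l:=e^{(\eta+\ii\pi l)/n}$. Its real part is $1/2$ when $\eta=0$. Choose $\eta_0\le1/2$ so that $0<\re\xi_l<1$ for all $l$ and all $|\eta|\le\eta_0$. In this strip $\re\vartheta''=n\re\bigl(\xi^{-1}+(1-\xi)^{-1}\bigr)>0$. So $\re\vartheta$ is strictly concave on the vertical line through $\xi_l$, with its maximum at $\xi_l$. Laplace's method on that line gives
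\[
g_l(x;a)=C_l\,\Gamma(a)^na^{(n-1)/2}e^{a\vartheta(\xi_l)}\bigl(\zeta_l^x+o(1)\bigr),\qquad C_l\ne0.
\]
The critical values for $l$ and $-l$ are conjugate, and the numbers $\pi l/n$ are the $\varphi_j$. Hence
\begin{equation}\label{eq:gasym}
\mathbf g(a)=C\,\Gamma(a)^{nk}a^{k(n-1)/2}e^{a\vartheta_*}\bigl(\Psi_\eta+o(1)\bigr),\qquad C\ne0,\quad\vartheta_*\in\R.
\end{equation}

By Lemma \ref{lem:rec}, $U(a)=\mathsf T(a)U(a+1)$ and $\mathbf g(a)=\mathsf T(a)\mathbf g(a+1)$ for one nonnegative matrix $\mathsf T(a)$. As $a\to\infty$, the matrix $a^{nk}\mathsf T(a)$ tends to the primitive matrix $\wk(1+S^{-1})^n$. Fix $a$ and put $\mathsf T_t:=\mathsf T(a)\cdots\mathsf T(a+t-1)$. By Birkhoff's theorem, the image of the positive cone under $\mathsf T_t$ has Hilbert diameter tending to zero. Since $U(a+t)$ is positive, $U(a)$ is, coordinate by coordinate, $1+o(1)$ times a nonzero multiple of $\mathsf T_t\Psi_\eta$ as $t\to\infty$. By \eqref{eq:gasym}, the same is true of $\mathbf g(a)$. Hence $U(a)=\kappa(a)\mathbf g(a)$, with $\kappa(a)\ne0$ and $\kappa(a+1)=\kappa(a)$.

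Each coordinate $u_I(a)$ of $u_{n-k}$ is the integral of $\Pi^a$ against a fixed positive measure, and $\Pi\le1$. So $\log u_I$ is convex and decreasing, and its derivative has a finite limit as $a\to\infty$. Also, $U(a)/u(a)$ is $\Gamma(a)^{nk}$ times a power of $a$. Comparing with \eqref{eq:gasym}, we find a real $c$ such that $\kappa(a+s)/\kappa(a)\to e^{cs}$ as $a\to\infty$, for each $s$. By periodicity, $c=0$ and $\kappa$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Write $\propto$ for equality up to a nonzero factor that does not depend on $a$. By Proposition \ref{prop:stat}, Lemma \ref{lem:unique} and the Cauchy--Binet formula,
\[
\Gamma(a)^{nk}a^{k(n-k)+k(k-1)/2}\,\cZ\propto\langle\Psi,\mathbf g_{n-k}(a)\rangle\propto\det\Bigl[\sum_{x=1}^ne^{-\ii\varphi_j(x-1)}g_{l,n-k}(x;a)\Bigr]_{j,l}.
\]
Insert \eqref{eq:g} with $\lambda=a/2+\ii y$. Since $e^{\ii n\varphi_j}=\epsilon$,
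\[
\sum_{x=1}^n(e^{-\ii\varphi_j}\lambda)^{x-1}(a-\lambda)^{n-x}\propto\frac{\lambda^n-\epsilon(a-\lambda)^n}{\lambda-(a-\lambda)e^{\ii\varphi_j}}=\frac{\lambda^n-\epsilon(a-\lambda)^n}{2\ii e^{\ii\varphi_j/2}\cos(\varphi_j/2)\,(y-y_j)}.
\]
By \eqref{eq:Wshift} and $\sum_{l\in\mathcal L}l=0$, we get
\[
\cZ\propto\Gamma(a)^{-nk}\,a^{-k(n-k)-k(k-1)/2}\,e^{-k\eta a/2}\,\cI(a,\eta).
\]
In particular $\cI(a,\eta)\neq0$. Substituting into Corollary \ref{cor:F} gives the formula.
\end{proof}

\section{Asymptotics, and proofs of Theorems \ref{thm:window} and \ref{thm:fixed}}\label{sec:asym}

\subsection{A factorization of the determinant}
Define
\[
G(y):=W(y)\prod_{j=1}^k2\cosh\pi(y-y_j),\qquad \delta_j:=2\pi\,|W(y_j-\ii/2)|\prod_{i\ne j}2\sinh\pi|y_j-y_i|,
\]
and the $k\times k$ matrix
\begin{equation}\label{eq:K}
K_{ji}:=\frac{2\pi}{\delta_i}\int_\R\beta_\eta(y-y_j)\,G(y)\,\alpha_\eta(y-y_i)\,dy.
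\end{equation}
The functions $\alpha_\eta$ and $\beta_\eta$ are bounded on $\R$, uniformly for complex $|\eta|\le1/2$.

\begin{lemma}\label{lem:factor}
For real $\eta$,
\[
|\cI(a,\eta)|=\frac{\prod_j\delta_j}{\prod_{i<j}2\sinh\pi(y_j-y_i)}\;|\det(1+K)|.
\]
\end{lemma}
\begin{proof}
The functions $t_i(y):=\prod_{j\ne i}2\sinh\pi(y-y_j)$ lie in the span of the $e^{\pi ly}$, $l\in\mathcal L$. Evaluating both families at the points $y_j$ shows that the change of basis has determinant $\pm\prod_{i<j}2\sinh\pi(y_j-y_i)$. After this change, the $(j,i)$ entry of the matrix is
\[
\int_\R\frac{W(y-\ii/2)-\epsilon W(y+\ii/2)}{y-y_j}\,t_i(y)e^{-\ii\eta y}\,dy.
\]
Raise the contour slightly and separate the two terms. Move the first to $\R+\ii/2$ and the second to $\R-\ii/2$. The integrands decay exponentially and no pole of $W$ is met. The second term crosses the pole at $y_j$.

Now $t_i(y+\ii/2)=\epsilon\,t_i(y-\ii/2)=\ii^{k-1}\prod_{j\ne i}2\cosh\pi(y-y_j)$, and $\epsilon W(y_j+\ii/2)=W(y_j-\ii/2)$. So the entry equals
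\[
2\pi\ii\,W(y_j-\ii/2)\,t_i(y_j)\,e^{-\ii\eta y_j}+\ii^k\delta_ie^{-\ii\eta y_i}K_{ji}.
\]
The first term vanishes unless $i=j$. By \eqref{eq:Wshift}, $W(y_j-\ii/2)$ has phase $\ii^{2j-k-1}$, while $t_j(y_j)$ has sign $(-1)^{k-j}$. So for $i=j$ the first term is $\ii^k\delta_je^{-\ii\eta y_j}$. The lemma follows.
\end{proof}

Put $\Phi_n(a):=\partial_\eta^2\log|\det(1+K)|\big|_{\eta=0}$. Corollary \ref{cor:R} and Lemma \ref{lem:factor} give
\begin{equation}\label{eq:intR}
\int_a^{a'}R_n(\Gam_b)\,db=\frac nv\bigl(\Phi_n(a)-\Phi_n(a')\bigr).
\end{equation}
We will use the following elementary fact: if monotone functions $f_n$ have integrals over all intervals converging to those of a continuous function $f$, then $f_n\to f$ pointwise.

\subsection{Estimates for $G$ and $\delta_j$}
Let $h:=a/2$ and $B:=h\tau$. Let $\mu(ds):=h\,ds/(\pi(h^2+s^2))$, which is the image of $d\varphi/2\pi$ under $s(\varphi):=h\tan(\varphi/2)$. The $\varphi_j$ are the midpoints of $k$ intervals of length $2\pi/n$ that partition $[-\pi\rho,\pi\rho]$. Thus the $y_j$ fill $[-B,B]$ with density $n\mu$, and their local spacing is $\Delta_j:=2\pi s'(\varphi_j)/n$. Define
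\begin{align*}
E_+(y)&:=\int_{|s|>B}\bigl(\log(2\cosh\pi(y-s))-\pi|s|\bigr)\,\mu(ds),&&y\in\R,\\
E_-(y)&:=-\int_{|s|>B}\log\bigl(1-e^{-2\pi|y-s|}\bigr)\,\mu(ds),&&|y|\le B.
\end{align*}
Both functions are even and strictly convex. For $|y|\le B$, the function $|y-s|-|s|$ has integral zero over $\{|s|>B\}$. Hence
\begin{equation}\label{eq:Epm}
E_\pm(y)=\pm\int_{|s|>B}\log\bigl(1\pm e^{-2\pi|y-s|}\bigr)\,\mu(ds),\qquad|y|\le B.
\end{equation}

\begin{lemma}\label{lem:est}
Let $c_a:=a\log(a/2)-a+\log2\pi+\frac a2\log(1+\tau^2)$. For any fixed $C$, uniformly in $1/C\le a\le C\log n$, $y\in\R$ and $1\le j\le k$,
\begin{align*}
\log G(y)&=n\bigl(c_a-E_+(y)\bigr)+o(1),\\
\log\frac{\delta_j\Delta_j}{2\pi}&=n\bigl(c_a+E_-(y_j)\bigr)+O\Bigl(\frac1j+\frac1{k+1-j}\Bigr)+o(1).
\end{align*}
\end{lemma}
\begin{proof}
Binet's second formula \cite[\S12.32]{WW27}, integrated by parts, states that for $\re w>0$,
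\[
\log\Gamma(w)=(w-\tfrac12)\log w-w+\tfrac12\log2\pi-\frac1\pi\int_0^\infty\frac{w\log(1-e^{-2\pi t})}{w^2+t^2}\,dt.
\]
By the duplication formula, $\log\Gamma(w+\frac12)$ is given by the same expression, with $w\log w$ in place of $(w-\frac12)\log w$ and $1+e^{-2\pi t}$ in place of $1-e^{-2\pi t}$. Take $w=h+\ii y$. Differentiation in $y$ shows that
\[
2\re(w\log w)+\pi\int_\R(|y-s|-|s|)\,\mu(ds)=2h\log h.
\]
Taking real parts in the two formulas, and writing $c':=2h\log h-2h+\log2\pi$, we obtain
\begin{align*}
\tfrac1n\log W(y)+\int_\R\bigl(\log(2\cosh\pi(y-s))-\pi|s|\bigr)\,\mu(ds)&=c',\\
\tfrac1n\log|W(y-\ii/2)|+\int_\R\bigl(\log(2\sinh\pi|y-s|)-\pi|s|\bigr)\,\mu(ds)&=c'.
\end{align*}
Also $c_a=c'+\pi\int_{-B}^B|s|\,\mu(ds)$. It remains to compare the sums over the $y_j$ with integrals over $[-B,B]$.

The midpoint rule gives
\[
\Bigl|\sum_jf(\varphi_j)-\frac n{2\pi}\int_{-\pi\rho}^{\pi\rho}f\Bigr|\le\frac{C'}n\sup|f''|.
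\]
For $f(\varphi)=\log(2\cosh\pi(y-s(\varphi)))$ the error is $O((1+a)^2/n)$, uniformly in $y$. This proves the first estimate.

For the second, write $\log(2\sinh\pi|y_j-s(\varphi)|)=\log|\varphi_j-\varphi|+f_j(\varphi)$. The function $f_j$ is smooth, $f_j''=O((1+a)^2)$, and $f_j(\varphi_j)=\log(2\pi s'(\varphi_j))$. We have $\prod_{i\ne j}|\varphi_j-\varphi_i|=(2\pi/n)^{k-1}(j-1)!\,(k-j)!$. So Stirling's formula gives
\[
\sum_{i\ne j}\log|\varphi_j-\varphi_i|=\frac n{2\pi}\int_{-\pi\rho}^{\pi\rho}\log|\varphi_j-\varphi|\,d\varphi+\log n+O\Bigl(\frac1j+\frac1{k+1-j}\Bigr).
\]
Add the midpoint rule for $f_j$ and remove the term $i=j$. Since $2\pi s'(\varphi_j)/n=\Delta_j$, the result is
\begin{equation}\label{eq:sinhsum}
\sum_{i\ne j}\log(2\sinh\pi|y_j-y_i|)=n\int_{-B}^B\log(2\sinh\pi|y_j-s|)\,\mu(ds)-\log\Delta_j+O\Bigl(\frac1j+\frac1{k+1-j}\Bigr)+o(1).
\end{equation}
This proves the second estimate.
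\end{proof}

\subsection{The critical window}\label{sec:window}

\begin{lemma}\label{lem:symbol}
For complex $|\eta|\le1/2$, we have $\|\mathsf A\|\,\|\mathsf B\|\le3/4$, and $\mathsf{BA}$ is the Fourier multiplier
\[
\phi_\eta(\xi):=-\frac1{1+e^{|\xi|+\eta\sgn\xi}}.
\]
In particular, $\cD(r,\eta)\ne0$ for all $r>0$.
\end{lemma}
\begin{proof}
The operator $\mathsf A$ multiplies $e^{\ii\xi x}$ by $1/(2\cosh\frac{\xi+\eta}2)$. By residues, $\mathsf B$ multiplies it by $-e^{-(|\xi|+\eta\sgn\xi)/2}$. So $\|\mathsf A\|\,\|\mathsf B\|\le e^{1/4}/(2\cos\frac14)<3/4$. Since $0\le e_r\le1$, the operator $1+\mathsf Be_r\mathsf Ae_r$ is invertible.
\end{proof}

Write $\Phi(r):=\partial_\eta^2\log|\cD(r,\eta)|\big|_{\eta=0}$, so that $\Upsilon(r)=2\pi^2r\Phi'(r)$. The determinant is jointly holomorphic for $\re r>0$ and $|\eta|<1/2$. Hence $\Phi$ and $\Upsilon$ are real analytic.

\begin{proof}[Proof of Theorem \ref{thm:window}]
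Passing to subsequences, we may assume that $\rho$ converges. Take $a=a_n$. By \eqref{eq:rx} and the monotonicity of $r_n$, we have $a=a_c(n)+O(1)$. So $B\to\infty$ and $\max_j\Delta_j\to0$. By \eqref{eq:Epm}, locally uniformly in $y$,
\[
nE_\pm(y)=(1+o(1))\,2n\cosh(2\pi y)\int_B^\infty e^{-2\pi s}\mu(ds)=(1+o(1))\,r_n(a)\cosh2\pi y\longrightarrow r\cosh2\pi y.
\]
By convexity, it follows that $nE_\pm(y)\ge c|y|-C$ on the whole domain for large $n$, with $c>0$.

If $y_j$ stays bounded, then $j/k\to1/2$. Lemma \ref{lem:est} therefore gives
\[
e^{-nc_a}G(y)=e_r(y)+o(1),\qquad \frac{2\pi e^{nc_a}}{\delta_i\Delta_i}=e_r(y_i)+o(1)
\]
locally uniformly. It also bounds these two quantities everywhere, by $Ce^{-c|y|}$ and $Ce^{-c|y_i|}$ respectively. By \eqref{eq:K}, we get $|K_{ji}|\le C\Delta_ie^{-c|y_i|}$. We also get that $K_{ji}/\Delta_i$ differs by $o(1)$ from the kernel of $\mathsf Be_r\mathsf Ae_r$ at $(y_j,y_i)$, locally uniformly.

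Expand $\det(1+K)$ in principal minors. The sum of the minors of size $m$ is a Riemann sum for the $m$-th term of the Fredholm series of $\cD(r,\eta)$. By Hadamard's inequality it is at most $C^mm^{m/2}/m!$. Hence $\det(1+K)\to\cD(r,\eta)$ uniformly for complex $|\eta|\le1/2$. Since $\cD$ does not vanish, Cauchy's formula gives $\Phi_n(a_n)\to\Phi(r)$.

For fixed $x$ we have $r_n(a_n+x)\to re^{-\pi\tau x}$. So \eqref{eq:v} and \eqref{eq:intR} give
\[
\int_0^xR_n(\Gam_{a_n+x'})\,dx'\longrightarrow\frac{2\pi}\tau\bigl(\Phi(r)-\Phi(re^{-\pi\tau x})\bigr)=\int_0^x\Upsilon(re^{-\pi\tau x'})\,dx'.
\]
The integrands on the left are monotone by Corollary \ref{cor:R}, so they converge pointwise. Take $x'=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:profile}]
By Theorem \ref{thm:window} and Corollary \ref{cor:R}, the function $\Upsilon$ is nonincreasing with values in $[0,1]$. As $r\to\infty$, the trace norm of $\mathsf K:=\mathsf Be_r\mathsf Ae_r$ tends to zero uniformly in $|\eta|\le1/2$. So $\Phi(r)\to0$, and
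\begin{equation}\label{eq:intUps}
\int_r^\infty\Upsilon(r')\,\frac{dr'}{r'}=-2\pi^2\Phi(r)<\infty.
\end{equation}
This forces $\Upsilon(\infty)=0$.

For $r\to0$ we use the trace method of Kac \cite{Kac54}. Put $\mathsf l:=\pi^{-1}\log(1/r)$. For each $m\ge1$ we have $\int e_r^{m}=\mathsf l+O(1)$. So $\mathsf Be_r$ and $\mathsf Ae_r$ have Hilbert--Schmidt norm $O(\sqrt{\mathsf l})$, and Lemma \ref{lem:symbol} gives $|\tr\mathsf K^m|\le C\,\mathsf l\,(3/4)^m$.

Next, $\|e_r(\cdot+u)-e_r\|_2^2\le C\min(|u|,\mathsf l)$. Since $\alpha_\eta$ and $\beta_\eta$ are square integrable, the commutators $[e_r,\mathsf A]$ and $[e_r,\mathsf B]$ have Hilbert--Schmidt norm $o(\sqrt{\mathsf l})$. In $\tr\mathsf K^m$, keep the first factor $\mathsf Be_r$ and commute every other $e_r$ leftwards until it meets that factor. Each step costs $o(\mathsf l)$. So for fixed $m$,
\[
\tr\mathsf K^m=\tr\bigl(\mathsf Be_r^{2m}\mathsf A(\mathsf{BA})^{m-1}\bigr)+o(\mathsf l)=\frac{\mathsf l}{2\pi}\int_\R\phi_\eta(\xi)^m\,d\xi+o(\mathsf l).
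\]
Summing the series for $\log\det(1+\mathsf K)$, we get, boundedly on $|\eta|\le1/2$,
\[
\frac{\log\cD(r,\eta)}{\mathsf l}\longrightarrow-\frac1{2\pi}\int_0^\infty\bigl(\log(1+e^{\eta-\xi})+\log(1+e^{-\eta-\xi})\bigr)\,d\xi.
\]
The second derivative of the right side at $\eta=0$ is $-1/(2\pi)$. Thus the integral in \eqref{eq:intUps} is asymptotic to $\pi\mathsf l=\log(1/r)$. As $\Upsilon$ is monotone, $\Upsilon(0+)=1$. Finally, a monotone analytic function that is not constant is strictly monotone.
\end{proof}

\subsection{Fixed noise}\label{sec:fixed}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
\textbf{Item (i):} Let $\Xi(a):=\int G\cdot\sum_j\delta_j^{-1}$. By Lemma \ref{lem:est} and \eqref{eq:Epm},
\[
\frac1n\log\Xi(a)\longrightarrow-E_+(0)-E_-(0)=-\mathfrak m(a).
\]
By strict convexity of $E_\pm$, the probability measures proportional to $G(y)\,dy$ and to the weights $\delta_j^{-1}$ at the points $y_j$ both converge to the point mass at $0$. Since $2\pi\alpha_\eta(0)\beta_\eta(0)=-2\cosh(\eta/2)$, we get
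\[
\tr K=-\bigl(2\cosh(\eta/2)+o(1)\bigr)\Xi,\qquad|\tr K^m|\le(C\,\Xi)^m,
\]
uniformly for complex $|\eta|\le1/2$. Hence $\log\det(1+K)=\tr K+O(\Xi^2)$, and Cauchy's formula gives $\Phi_n(a)=-(\frac12+o(1))\,\Xi(a)$.

The function $\mathfrak m$ is continuous and strictly decreasing. So for $a<a'$, equation \eqref{eq:intR} gives
\[
\frac1n\log\int_a^{a'}R_n(\Gam_b)\,db\longrightarrow-\mathfrak m(a').
\]
By monotonicity, $\liminf n^{-1}\log R_n(\Gam_{a'})\ge-\mathfrak m(a')$ and $\limsup n^{-1}\log R_n(\Gam_a)\le-\mathfrak m(a')$. Let $a'\downarrow a$ in the second bound.

\medskip\noindent\textbf{Item (ii):} The density of $Y$ with respect to independent $\gamma_{a+1}$ variables is $a^{kT}\Lambda^{-T}Z_T(0)$. Given $X$, its density is $\prod_t\prod_{x\in X_t}(a/Y_{t,x})$. Therefore
\[
\lim_{T\to\infty}\frac{\mathrm I(X;Y)}{nT}=\frac kn\bigl(\log a-\psi(a)\bigr)-d_n(a),\qquad d_n(a):=\frac{\cF(a,0)+k\log a-\log\Lambda}n.
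\]
Here $d_n(a)$ is the relative entropy per site of $Y$ with respect to pure noise. It is nonincreasing in $a$, since adding independent gamma variables cannot increase relative entropy. Also $0\le d_n(a)\le\log a-\psi(a)$.

We saw that $\det(1+K)\to1$. Lemmas \ref{lem:factor} and \ref{lem:est} and equation \eqref{eq:sinhsum} now give
\[
\frac1{n^2}\log|\cI(a,0)|\longrightarrow\mathcal Q(a):=\rho\,c_a+\int_{-B}^BE_-\,d\mu-\frac12\iint_{[-B,B]^2}\log(2\sinh\pi|y-s|)\,\mu(dy)\mu(ds).
\]
Substitute $y=hu$ and $s=hu'$, so that $\mu$ becomes the standard Cauchy law $\mu_1$. Write $\log(2\sinh\pi t)=\pi t+\log(1-e^{-2\pi t})$ and differentiate in $a$. Up to an additive term that does not depend on $a$,
\[
\rho\log a-\mathcal Q'(a)=\frac12\iint_{\min(|u|,|u'|)\le\tau}\frac{\pi|u-u'|}{e^{\pi a|u-u'|}-1}\,\mu_1(du)\mu_1(du')=:\mathcal B(a).
\]
The sequence $n^{-1}\log\Lambda$ converges. So by Theorem \ref{thm:exact}, the integrals of $d_n$ over intervals converge to those of $\rho^2/(2a)+\mathcal B(a)+c$, for some constant $c$. By monotonicity, $d_n$ converges pointwise to this function. As $a\to\infty$, both $\mathcal B(a)\le1/a$ and $\log a-\psi(a)$ tend to zero. Hence $c=0$, which gives the stated formula.
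\end{proof}

\section{Comparison of channels and proof of Theorem \ref{thm:main}}\label{sec:compare}

The next lemma is the binary-input case of two known facts: the $\chi^2$ characterization of the less noisy order \cite{MP16}, and the tensorization of that order \cite{PW17}. We include the short proof.

\begin{lemma}\label{lem:compare}
Suppose that $\mathsf s_P(\theta)\ge\mathsf s_{\widetilde P}(\theta)$ for all $\theta\in(0,1)$. Let $Y$ and $\widetilde Y$ be the observations produced by $P$ and $\widetilde P$. Then $\E\Var(J_T\mid Y)\le\E\Var(J_T\mid\widetilde Y)$.
\end{lemma}
\begin{proof}
Change the channel at one site $(t,x)$ at a time, and condition on the observations at all other sites. Under this conditioning, let $\theta$ be the probability that $x\in X_t$. If $\theta\in\{0,1\}$, the remaining observation is independent of $X$ and there is nothing to prove.

Otherwise, let $m_1$ and $m_0$ be the means of $J_T$ given $x\in X_t$ and given $x\notin X_t$. After the remaining observation, the probability that $x\in X_t$ becomes
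\[
\widehat\theta=\theta+\theta(1-\theta)\,\frac{dP_1-dP_0}{(1-\theta)\,dP_0+\theta\,dP_1},
\]
and the mean of $J_T$ becomes $m_0+(m_1-m_0)\widehat\theta$. So this observation lowers the expected conditional variance by exactly $(m_1-m_0)^2\theta^2(1-\theta)^2\,\mathsf s_P(\theta)$. The decrease is at least as large for $P$ as for $\widetilde P$.
\end{proof}

We now check the bounds in the three examples. The function $\mathsf s_P$ is convex, so it is at most the larger of $\int(dP_1-dP_0)^2/dP_0$ and $\int(dP_1-dP_0)^2/dP_1$. These integrals are $1/(a-1)$ and $1/a$ for $\Gam_a$, and both are $e^s-1$ for Gaussian noise. By the Cauchy--Schwarz inequality, $\mathsf s_P(\theta)$ is at least the squared difference of the means of $P_0$ and $P_1$, divided by the variance of the mixture. That variance is $a+1-\theta^2$ for $\Gam_a$ and $1+\theta(1-\theta)s$ for Gaussian noise. For binary noise, $\mathsf s_P(\theta)=s/(4q(1-q))$, where $q$ is the probability of the output $1$ and $|q-\frac12|\le\frac14\sqrt s$.

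\begin{proof}[Proof of Theorem \ref{thm:main}]
Passing to subsequences, we may assume that $\rho$ converges. Fix $x\in\R$ and put $a:=a_c(n)+x$. By Theorem \ref{thm:window} and \eqref{eq:rx},
\[
R_n(\Gam_a)\longrightarrow\Upsilon_x:=\Upsilon\bigl(\pi^{-1}\sin(\pi\rho)\,e^{-\pi\tau x}\bigr).
\]
By Proposition \ref{prop:profile}, $\Upsilon_x$ lies in $(0,1)$, tends to $1$ as $x\to\infty$, and tends to $0$ as $x\to-\infty$. By \eqref{eq:gamsnr} and Lemma \ref{lem:compare},
\begin{align*}
1/s_+(P^{(n)})\ge a+1\quad&\Longrightarrow\quad R_n(P^{(n)})\ge R_n(\Gam_a),\\
1/s_-(P^{(n)})\le a-1\quad&\Longrightarrow\quad R_n(P^{(n)})\le R_n(\Gam_a).
\end{align*}
In case (i), the first implication applies for every $x$ and all large $n$, and we let $x\to\infty$. In case (ii), the second applies for every $x$ and all large $n$, and we let $x\to-\infty$. In case (iii), each of them applies for some fixed $x$.
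\end{proof}

\appendix
\section{Two mixing estimates}\label{app}

Here $n$, $k$ and $a$ are fixed, and constants may depend on them.

\begin{lemma}\label{lem:forget}
The following hold for real $|\eta|\le1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Two copies of the chain $(X_t,V_t)$ with arbitrary starting points can be coupled so that, almost surely, their first coordinates eventually agree and the Hilbert distance between their Pl\"ucker vectors tends to zero.
\item $\E\,|\partial_\eta^3\log Z_T(\eta)|\le CT$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $t_0$ so that $N^{t_0}$ is positive, and cut time into blocks of length $t_0$. Call a block \emph{good} if all observations in it lie in $[1,2]$. Given $X$, the blocks are good independently, each with probability at least some $c>0$. The product of the transfer matrices over a good block has all entries in $[1/C,C]$.

For (i), run the two copies independently until their first coordinates meet, which happens almost surely because $N$ is primitive. From then on, use the same $X_t$ and $Y_t$ for both. There are infinitely many good blocks, so Birkhoff's theorem gives the claim.

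For (ii), the normalized summands of $Z_T(\eta)$ define an inhomogeneous Markov chain $(I_t)$. Its transition matrix across a good block is a matrix with entries in $[1/C,C]$, multiplied on each side by a positive diagonal matrix. Any two of its rows are therefore comparable within a factor $C^4$. So it contracts total variation by a fixed factor $\theta<1$.

Put $j_t:=j(I_{t-1},I_t)$. For $t_1\le t_2\le t_3$, the joint cumulant of $j_{t_1},j_{t_2},j_{t_3}$ has modulus at most $C\theta^g$. Here $g$ is the number of good blocks strictly inside the longer of the intervals $(t_1,t_2)$ and $(t_2,t_3)$. The expectation of this bound is at most $Ce^{-c'(t_3-t_1)}$. Finally, $-n^3\partial_\eta^3\log Z_T$ is the sum of these cumulants over all triples of times, which gives (ii).
\end{proof}

\end{document}
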